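\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bka}{\boldsymbol{\kappa}}
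\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Shom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cohomological vanishing for degeneracy maps]{Cohomological vanishing for degeneracy maps on Hilbert--Siegel and unitary modular varieties:\\ the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18 (primary), 14F17, 14G35, 14L15 (secondary)}

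\begin{abstract}
We study integral models of Hilbert--Siegel and split unitary modular varieties whose level at primes over $p$ is the stabilizer of a line or a vector, allowing any rank and any ramification. We realize the former, locally on the base, as zero loci in toric schemes, and deduce that the dualizing sheaves have no higher direct images under the degeneracy maps. This extends a theorem of Diamond on Hilbert modular varieties. In the Hilbert--Siegel case we determine exactly which tautological line bundles have this property. The criterion is new even in genus one, and it decides the case of the structure sheaf in every genus. Finally we show, for every $p$, that the vanishing for the dualizing sheaf can fail for the stabilizer of a plane and at Iwahori level.
\end{abstract}

\maketitle

\section{Introduction}

The action of a Hecke correspondence at $p$ on integral coherent cohomology rests on a trace map for a degeneracy morphism $\pi$ (see \cite{FP}). For modular curves $\pi$ is finite and flat. For most other Shimura varieties it contracts subvarieties of the special fibre, and the source of the trace is then a complex $R\pi_*\CK$, where $\CK$ is the dualizing sheaf. One would like this complex to be a sheaf, but there is no general Grauert--Riemenschneider theorem in mixed characteristic to guarantee it.

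For Hilbert modular varieties it is a sheaf. Diamond, Kassaei and Sasaki proved this for $p$ unramified in the totally real field $F$ \cite[Thm.~E]{DKS}, after related work of Emerton, Reduzzi and Xiao \cite{ERX}. The main theorem of Diamond's paper \cite[Thm.~5.3.1]{D1} allows any $p$ and also treats the structure sheaf. It states that
\begin{equation}\label{eqn:diamond}
R^s\varphi_*\CK_{Y_1(\gP)} = 0 \quad\mbox{and}\quad R^s\varphi_*\CO_{Y_1(\gP)} = 0 \qquad (s>0),
\end{equation}
where $\gP$ is a product of distinct primes over $p$ and $\varphi$ is the projection from level $U_1(\gP)$ to level prime to $p$. The same then holds at level $U_0(\gP)$. Diamond also gives a sufficient condition for the corresponding vanishing for automorphic line bundles \cite[Rem.~5.3.8]{D1}, and extends (\ref{eqn:diamond}) to toroidal compactifications in \cite{D2}. The proofs rely on a description of the fibres of the degeneracy map, in terms of thickened products of projective lines, which is special to $\mathrm{GL}_2$.

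This leaves two questions: for which groups does (\ref{eqn:diamond}) hold, and for which other line bundles? We address both by writing down equations for the model itself instead of describing its fibres.

\medskip

Here are the precise statements. Let $Y$ be the smooth Pappas--Rapoport model, of level prime to $p$, of either
\begin{itemize}
\item[(C)] a Hilbert--Siegel modular variety of any genus $g\ge 1$ over $F$, or
\item[(A)] a unitary modular variety of any signature, for a CM extension of $F$ in which the primes over $p$ split.
\end{itemize}
The prime $p$ may be $2$ and may ramify in $F$. For $\gp|p$ the relevant group is $\mathrm{GSp}_{2g}(F_\gp)$ or $\mathrm{GL}_h(F_\gp)$. Let $U_0(\gP)$ and $U_1(\gP)$ be the stabilizers of a line and of a non-zero vector modulo each $\gp|\gP$, and let
$$\pi:Y_0(\gP)\lra Y \quad\mbox{and}\quad \varphi:Y_1(\gP)\lra Y$$
be the corresponding models. For $g=1$ these are the ones in \cite{D1}.

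Order the $d=[F_\gp:\Q_p]$ embeddings of $F_\gp$ cyclically, as in \S\ref{ss:notation}. Each embedding $i$ comes with an integer $n_i\in\{1,p\}$, always equal to $p$ if $\gp$ is unramified. It also comes with the rank $r_i$ of the corresponding piece of the Hodge bundle, so $r_i=g$ in case (C). Finally it determines a line bundle $\CQ_i$ on $Y_0(\gP)$; if $\gp$ is unramified, these are the Raynaud bundles of the universal subgroup. We write $\CQ^{\bk}=\bigotimes \CQ_i^{k_i}$.

Our geometric input is the following (Theorem~\ref{thm:equations}, where the toric scheme and the equations are explicit).

\begin{ithm}\label{ithm:toric}
Over the completed local ring at any closed point of the special fibre of $Y$, the scheme $Y_0(\gp)$ is either finite \'etale, or open and closed in the zero locus of a section of a vector bundle of rank $\sum r_i$ on a smooth toric scheme of relative dimension $\sum r_i$.
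\end{ithm}

The toric scheme is a modification of the quotient of the Lie algebra by the Teichm\"uller units, and the section is multiplication by a uniformizer, divided by suitable monomials. We check that these equations suffice by comparing their Jacobian with the different of $\pi$.

To state the main result, put
$$c_i=n_{i+1}(r_{i+1}-1)-(r_i-1),\qquad
\sigma_{i,\ell}(\bm)=\sum_{t=0}^{\ell}(n_{i+1}\cdots n_{i+t})\,m_{i+t}.$$
In case (C) we have $c_i=(g-1)(n_{i+1}-1)$, and if $\gp$ is unramified then $\sigma_{i,\ell}(\bm)=m_i+pm_{i+1}+\cdots+p^\ell m_{i+\ell}$. We call $\bk$ \emph{admissible at} $\gp$ if $\bm=\bk-\bc$ satisfies
\begin{equation}\label{eqn:adm}
\sigma_{i,\ell}(\bm)\ge -1\quad (0\le \ell\le d-2)\qquad\mbox{and}\qquad \sigma_{i,d-1}(\bm)\ge -n_{i+1}
\end{equation}
for all embeddings $i$ of $F_\gp$. In particular any $\bk\ge\bc$ is admissible. We prove the following (Theorems~\ref{thm:vanishing} and~\ref{thm:converse}).

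\begin{ithm}\label{ithm:main}
If $\bk$ is admissible at every $\gp|\gP$, then $R^s\pi_*\CQ^\bk=0$ for all $s>0$. In case {\rm (C)} this condition is also necessary, except that nothing is required at primes with $g=d=1$.
\end{ithm}

For $g=1$, Diamond's theorem concerns only bundles with $0\le k_i\le n_{i+1}-1$, and his condition for automorphic bundles amounts to $\bk\ge 0$. Theorem~\ref{ithm:main} gives the exact set of weights, and it settles the case of the second degeneracy map at level $U_1(\gP)$, left aside in \cite[Rem.~5.3.3]{D1}; see Remark~\ref{rmk:hilbert}. In higher rank it shows that the two halves of (\ref{eqn:diamond}) behave differently (Corollaries~\ref{cor:K} and~\ref{cor:O}).

\begin{icor}\label{icor}
\begin{enumerate}
\item In both cases {\rm (A)} and {\rm (C)}, the sheaves $R^s\varphi_*\CK_{Y_1(\gP)}$ and $R^s\pi_*\CK_{Y_0(\gP)}$ vanish for all $s>0$.
\item In case {\rm (C)}, the sheaves $R^s\varphi_*\CO_{Y_1(\gP)}$ vanish for all $s>0$ if and only if every $\gp|\gP$ satisfies one of the following:
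\begin{itemize}
\item $g=1$;
\item $g=2$, and $F_\gp$ is $\Q_p$ or a totally ramified extension of $\Q_2$;
\item $g=3$ and $F_\gp=\Q_2$.
\end{itemize}
The same criterion holds for $R^s\pi_*\CO_{Y_0(\gP)}$.
\end{enumerate}
\end{icor}

In the listed cases the normalization of $Y$ in the generic fibre of $Y_0(\gP)$ is flat over $Y$, which for $g=1$ is \cite[Cor.~5.3.10]{D1}. For Siegel modular varieties of Klingen level this flatness holds if and only if $g\le 2$ or $(g,p)=(3,2)$ (Corollary~\ref{cor:flat}).

Part (1) suggests that the dualizing sheaf might have no higher direct images at any parahoric level. This is false (Theorem~\ref{thm:counter}).

\begin{ithm}\label{ithm:counter}
Let $p$ be any prime and $r\ge 4$. In case {\rm (A)}, suppose that $F$ is quadratic, $p$ is inert in $F$, and the signatures are $(r,2)$ and $(1,r+1)$. Let $\pi'$ be the projection to $Y$ from the parahoric model attached to either a plane or a full flag modulo $p$. Then $R^{r-3}\pi'_*\CK\neq 0$.
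\end{ithm}

We do not decide whether such a failure also occurs for symplectic groups, nor do we determine the exact range in case (A). We do not consider compactifications.

Several of our tools are standard. The local structure in \S\ref{sec:models} is an instance of the local model method of \cite{RZ,PR1}; see \cite{HT,GT} for $F_\gp=\Q_p$ and \cite{Pa,D1} for $g=1$. The use of a Koszul complex together with Bott's formula follows Kempf and Weyman \cite{We}, and the passage from vanishing to flatness is Diamond's. Toric schemes are used for a different purpose, to model the cover of level $\Gamma_1(p)$, in \cite{PR2}. The proof of vanishing is independent of the analysis of fibres in \cite{D1}, but the proof of the converse uses their dimensions.

\section{Modular varieties}\label{sec:models}

\subsection{Notation}\label{ss:notation}
Let $\CO$ be the ring of integers of a sufficiently large finite extension $K$ of the completed maximal unramified extension of $\Q_p$, and let $\F$ be its residue field. For $\gp|p$, let $\CO_\gp$ be the ring of integers of $F_\gp$ and $u$ a uniformizer. Write $e$ for the ramification index and $q=p^f$ for the order of the residue field, so that $d=ef$. Let $\Delta\cong\F_q^\times$ be the group of Teichm\"uller units in $\CO_\gp$. The dependence on $\gp$ is usually suppressed.

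We write $\tau$ for an embedding $W(\F_q)\to\CO$, also viewed as a character of $\Delta$, and $\phi\tau$ for its Frobenius twist. Label the embeddings of $\CO_\gp$ extending $\tau$ as $(\tau,1),\ldots,(\tau,e)$. The set $\Sigma_\gp$ of all embeddings is cyclically ordered by
$$(\tau,j)+1=(\tau,j+1)\quad(j<e),\qquad (\tau,e)+1=(\phi\tau,1).$$
For $i=(\tau,j)$, let $n_i=p$ if $j=1$ and $n_i=1$ otherwise, so $\prod n_i=q$. Let $\varpi_i\in\CO$ be the image of $u$, and let $\be_i$ denote the corresponding basis vector of $\Z^{\Sigma_\gp}$. Cartier duals and linear duals are denoted by $\vee$.

\subsection{The smooth models}\label{ss:smooth}
Let $\omega=\bigoplus\omega_\tau$ be a vector bundle with $\CO_\gp$-action on an $\CO$-scheme $S$. A \emph{filtration of type} $\br=(r_i)$ on $\omega$ consists of chains of submodules
$$0=\CF_\tau^{(0)}\subset\CF_\tau^{(1)}\subset\cdots\subset\CF_\tau^{(e)}=\omega_\tau$$
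such that, for $i=(\tau,j)$, the quotient $\CL_i=\CF_\tau^{(j)}/\CF_\tau^{(j-1)}$ is locally free of rank $r_i$ and $u$ acts on it by $\varpi_i$. We consider two moduli problems, each with a sufficiently small level structure prime to $p$.

In case (C), $Y$ classifies abelian schemes $A$ of dimension $g[F:\Q]$ with $\CO_F$-action, quasi-polarization and level structure as in \cite[\S2.2]{D1}, with $\mathrm{GSp}_{2g}$ in place of $\mathrm{GL}_2$. We put $\CG=A[\gp^\infty]$, $h=2g$ and $r_i=g$.

In case (A), we fix a quadratic CM extension $L/F$ in which each $\gp|p$ splits as $\gq\bar\gq$, and integers $0\le r_i\le h$. Then $Y$ classifies abelian schemes $A$ of dimension $h[F:\Q]$ with $\CO_L$-action, level structure, and a polarization of any degree prime to $p$ inducing complex conjugation on $L$. We put $\CG=A[\gq^\infty]$.

In both cases let $G=\CG[u]$, and let $\omega\subset\CH$ be the summands of the Hodge bundle and of $\CH^1_{\mathrm{dR}}(A)$ corresponding to $\CG$. The data classified by $Y$ include a filtration of type $\br$ on $\omega$ for each $\gp|p$. The sheaf
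$$\CP_i=(u-\varpi_i)^{-1}\CF_\tau^{(j-1)}\big/\CF_\tau^{(j-1)},$$
formed inside $\CH_\tau$, is locally free of rank $h$, commutes with base change and has $\CL_i$ as a subbundle \cite[Prop.~5.2]{PR1}. In case (C), if $\CL_{(\tau,1)},\ldots,\CL_{(\tau,j-1)}$ are Lagrangian, then the polarization induces a perfect alternating pairing\footnote{Start with the perfect $\CO_\gp\otimes\CO_S$-valued pairing on $\CH$. It is alternating, also for $p=2$ and on divided power thickenings, since it is given by first Chern classes. Given representatives $x,y$ of sections of $\CP_i$, write $y=\prod_{j'>j}(u-\varpi_{(\tau,j')})y'$. Then $\langle x,y'\rangle$ is a scalar multiple of $\prod_{j'\neq j}(u-\varpi_{(\tau,j')})$, and the scalar is the value of the pairing.} on $\CP_i$, and we require inductively that $\CL_i$ be Lagrangian.

We use Grothendieck--Messing theory in the following form. Let $\widetilde S\to S$ be a surjection of Artinian local $\CO$-algebras with square-zero kernel. Lifts of a point of $Y(S)$ correspond to lifts of the filtrations to the value on $\widetilde S$ of the Dieudonn\'e crystal, and an isogeny lifts if and only if it respects the lifted Hodge filtrations. A lift of the filtrations is built one step at a time, by lifting $\CL_i$ to a summand (Lagrangian in case (C)) of the lift of $\CP_i$ determined by the previous steps. In particular $Y$ is smooth over $\CO$ (see also \cite{BH}).

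For $g=1$, our $Y$ is the base change to $\CO$ of the scheme $\widetilde Y_U$ of \cite{D1}. It is an \'etale cover of the model of the Hilbert modular variety, and the vanishing of higher direct images can be checked after such a base change and cover.

\subsection{Level $U_0(\gP)$}\label{ss:U0}
Let $Y_0(\gp)$ be the projective $Y$-scheme classifying pairs $(C,\CF'^\bullet)$ as follows:
\begin{itemize}
\item $C\subset G$ is a finite locally free $\CO_\gp$-submodule scheme of rank $q$;
\item writing $\psi:A\to A'=A/C$ for the quotient map, $\CF'^\bullet$ is a filtration of type $\br$ on $\omega'$ such that $\psi^*\CF'^\bullet\subset\CF^\bullet$.
\end{itemize}
Here and below a prime marks the objects attached to $A'$. Let $X=Y_0(\gP)$ be the fibre product over $Y$ of the $Y_0(\gp)$ for $\gp|\gP$. The map $\pi:X\to Y$ is finite \'etale on generic fibres. Let $D_i\subset X$ be the zero locus of $\det(\psi^*:\CL_i'\to\CL_i)$.

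Recall that a generically \'etale local complete intersection morphism has a \emph{different}. It is the divisor of the canonical section of the relative dualizing sheaf, and it is computed by the Jacobian determinant of local equations in any smooth embedding.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item For $x\in X(\F)$, some power series ring over $\widehat\CO_{X,x}$ is isomorphic to a power series ring over
$$\CO[[a_i,b_i]]_{i\in I}/(a_ib_i-\varpi_i)_{i\in I}$$
for some set $I$ of embeddings. In particular $X$ is a normal, flat local complete intersection over $\CO$.
\item The different of $\pi$ is $\sum_i r_i(\dv(\varpi_i)-D_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi:\CG'\to\CG$ satisfy $\xi\psi=u$. At $x$, the inclusion of Dieudonn\'e modules induced by $\psi$ has colength $f$. The colength of its $\tau$-component is independent of $\tau$, since the Verschiebung maps for $\CG$ and $\CG'$ have cokernels of the same length in each component. So this colength is one. Now $\CP_i=\Lambda/u\Lambda$ for a lattice $\Lambda$ in the $\tau$-component whose index depends only on $\br$, and similarly for $\CP_i'$. Hence $\Lambda'\subset\Lambda$ has colength one. The maps $\psi_i:\CP_i'\to\CP_i$ and $\xi_i:\CP_i\to\CP'_i$ induced by $\psi$ and $\xi$ therefore have ranks $h-1$ and $1$ at $x$.

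Consider a deformation of $x$ over an Artinian ring $S$, and suppose that $\xi^*$ respects the filtrations up to step $j-1$, so that $\xi_i$ is defined. A \emph{frame} is a pair of bases $(x_t)$ of $\CP_i$ and $(x_t')$ of $\CP'_i$, the first symplectic in case (C), in which
$$\psi_i=\diag(1,\ldots,1,\varpi_i),\qquad \xi_i=\diag(\varpi_i,\ldots,\varpi_i,1).$$
Writing $\epsilon$ for the last coordinate on $\CP_i$, a frame identifies
$$\CP_i'=\{\,(y,t)\in\CP_i\oplus S\mid \epsilon(y)=\varpi_it\,\},\qquad \psi_i(y,t)=y,\qquad \xi_i(y)=(\varpi_iy,\epsilon(y)).$$
Frames exist at $x$, and they lift along surjections: lift $x_1',\ldots,x'_{h-1}$ and $x_h$ arbitrarily and apply $\psi_i$ and $\xi_i$. In case (C) one then replaces the lifted basis of $\CP_i$ by a symplectic lift with the same $\epsilon$.

Given a frame, $\CL_i'$ is the kernel of a surjection $\CL_i\oplus S\to S$, say $(y,t)\mapsto w(y)-at$. The inclusion $\CL_i'\subset\CP_i'$ means that
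\begin{equation}\label{eqn:model}
\epsilon|_{\CL_i}=bw,\qquad \varpi_i=ab
\end{equation}
for a unique $b$. Here $a$ is an equation for $D_i$. These relations imply $\xi_i(\CL_i)\subset\CL_i'$, so the hypothesis on $\xi^*$ holds for all $j$ by induction.

Let $M_i$ be the Grassmannian (Lagrangian in case (C)) of rank $r_i$ summands of $\CO^h$, and let $M_i'\to M_i$ classify the solutions $(\CL_i,(w:a),b)$ of (\ref{eqn:model}). The functor of framed deformations of $x$ is formally smooth over $\widehat\CO_{X,x}$. It is also formally smooth over $\prod M_i'$, since at each step one can lift the frame and use it to transport the given lifts of $\CL_i$ and $\CL_i'$. Where $b$ is a unit, $M_i'\to M_i$ is an open immersion. Where $b$ vanishes so does $\epsilon|_{\CL_i}$, and its $r_i$ components are then part of a system of \'etale coordinates on $M_i$. Near such a point $M_i'$ is therefore smooth over the scheme of $((w:a),b)$ with $ab=\varpi_i$. This proves (1).

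For (2), it suffices to compute the valuation of $\det(d\pi)$ at $\CO$-points of $X$ where, for each $i$, one of $a$ and $b$ is a unit. At such a point the tangent spaces of $X$ and $Y$ classify first-order deformations of the filtrations. Filter them by the condition that the first $j$ steps be constant. By the step-by-step description of lifts, $d\pi$ induces on the graded pieces the differentials of the maps $M_i'\to M_i$. If $b$ is a unit, this differential is an isomorphism. If $a$ is a unit, we may take $a=1$; the map is then $w\mapsto\varpi_iw$ on $r_i$ coordinates and the identity on the others. In both cases its determinant is $b^{r_i}$ up to a unit.
\end{proof}

For $g=1$, the model of \cite[\S2.4]{D1} is a closed subscheme of $X$ with the same generic fibre, so it equals $X$.

\subsection{Raynaud bundles and level $U_1(\gP)$}\label{ss:raynaud}
Since $X$ is flat, Raynaud's classification \cite[Thm.~1.4.1]{Ra} applies to $C$. The $\tau$-eigensheaf $\CR_\tau$ of its augmentation ideal is invertible, there are maps $s_\tau:\CR_{\phi^{-1}\tau}^p\to\CR_\tau$, and $C$ is cut out in $\Spec\Sym(\bigoplus\CR_\tau)$ by the equations $x^p=s_\tau(x^{\otimes p})$. Thus
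\begin{equation}\label{eqn:OC}
\CO_C=\bigoplus_{0\le\mu_\tau\le p-1}\ \bigotimes_\tau\CR_\tau^{\mu_\tau}.
\end{equation}
The dual $C^\vee$ has the same description in terms of the $\CR_\tau^{-1}$ and unit multiples of the maps $p/s_\tau$.

The cokernel of $s_\tau$ is $\omega_{C,\tau}=\omega_\tau/\psi^*\omega'_\tau$, so $\dv(s_\tau)=\sum_jD_{(\tau,j)}$. Define
$$\CQ_{(\tau,j)}=\CR_\tau(-D_{(\tau,j+1)}-\cdots-D_{(\tau,e)})\qquad(0\le j\le e).$$
Then $s_\tau$ identifies $\CR_{\phi^{-1}\tau}^p$ with $\CQ_{(\tau,0)}$. For each $i\in\Sigma_\gp$ we obtain an inclusion with divisor $D_i$, and by (\ref{eqn:model}) a map in the other direction:
$$a_i:\CQ_{i-1}^{n_i}\lra\CQ_i,\qquad b_i=\varpi_i/a_i:\CQ_i\lra\CQ_{i-1}^{n_i}.$$
The divisor of $b_i$ is that of the determinant of $\psi^*$ on $\CP_i'/\CL_i'$.

The quotient of $\omega_{C,\tau}$ by the image of $\CF_\tau^{(j)}$ is locally cyclic, with Fitting ideal given by $\sum_{j'>j}D_{(\tau,j')}$. Moreover $\psi^*$ is injective on $\omega'_\tau/\CF'^{(j)}_\tau$. So we have exact sequences
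\begin{equation}\label{eqn:filt}
0\lra\CF'^{(j)}_\tau\stackrel{\psi^*}{\lra}\CF_\tau^{(j)}\lra\CQ_{(\tau,j)}/\CQ_{(\tau,0)}\lra0.
\end{equation}
Proposition~\ref{prop:local}(2) can now be rewritten as
\begin{equation}\label{eqn:KS}
\CK_{X/Y}\cong\CQ^{\bka},\qquad \kappa_i=n_{i+1}r_{i+1}-r_i=c_i+n_{i+1}-1.
\end{equation}
For $g=1$ this is a form of the Kodaira--Spencer isomorphism of \cite[Thm.~3.2.1]{D1}.

Following Pappas \cite{Pa}, let $\varphi_0:Y_1(\gP)\to X$ classify $\F_q$-generators of $C$ for each $\gp|\gP$, and put $\varphi=\pi\circ\varphi_0$. The map $\varphi_0$ is finite flat. For a single prime, $\varphi_{0*}\CO$ is obtained from (\ref{eqn:OC}) by omitting the summand with all $\mu_\tau=p-1$ (see \cite[\S5.1]{D1}). In general we therefore have
\begin{equation}\label{eqn:U1}
\varphi_{0*}\CO_{Y_1(\gP)}=\bigoplus_{\bmu}\CQ^{\bmu},\qquad \varphi_{0*}\CK_{Y_1(\gP)/Y}=\bigoplus_{\bmu}\CQ^{\bka-\bmu},
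\end{equation}
where $\bmu$ runs over a set of vectors, containing $0$, with $0\le\mu_i\le n_{i+1}-1$.

\section{A toric embedding}\label{sec:toric}

In this section $\gP=\gp$ and $N=\sum r_i$. If $N=0$ then $G$ and $\pi$ are finite \'etale, so we assume $N\geq1$. Fix $y\in Y(\F)$, let $R=\widehat\CO_{Y,y}$, and write $X_R$ for the base change of $X$.

\subsection{The ambient scheme}\label{ss:ambient}
For each $i\in\Sigma_\gp$ take a variable $a_i$ and an $r_i$-tuple of variables $v_i$. Grade $R[v,a]$ by
$$\deg v_i=\be_i,\qquad \deg a_i=\be_i-n_i\be_{i-1},$$
which defines an action of $T=\mathbb G_m^{\Sigma_\gp}$. A monomial of degree $\mu_s$ in $v_s$ and $\alpha_s$ in $a_s$ has degree $\bk$ if and only if
\begin{equation}\label{eqn:degree}
\mu_s+\alpha_s=k_s+n_{s+1}\alpha_{s+1}\quad\mbox{for all $s$}.
\end{equation}
Let $\widetilde V\subset\Spec R[v,a]$ be the open set where $(v_i,a_i)\neq0$ for every $i$, and $v_i\ne0$ for at least one $i$.

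Going around the cycle from an index with $v_i\neq0$, we see that $T$ acts freely on $\widetilde V$, and that at each of its points every $\be_s$ is the degree of a non-vanishing monomial. Conversely, by (\ref{eqn:degree}), a monomial with all $k_s>0$ vanishes outside $\widetilde V$. So $\widetilde V$ is the semistable locus for $\sum\be_s$, and $V=\widetilde V/T$ is a smooth quasi-projective toric $R$-scheme of relative dimension $N$. It classifies line bundles $\CQ_i$ with sections $v_i\in\CQ_i^{\oplus r_i}$ and maps $a_i:\CQ_{i-1}^{n_i}\to\CQ_i$ subject to the same open conditions. Its canonical bundle is
\begin{equation}\label{eqn:KV}
\CK_{V/R}=\bigotimes_i\CQ_i^{-r_i-1}\CQ_{i-1}^{n_i}.
\end{equation}

On the open set $V^\circ$ where all the $a_i$ are invertible, we may set $a_i=1$ and write $z_i$ for $v_i$. This gives $V^\circ=(\A^N\setminus0)/\Delta$, where $\Delta$ acts on $z_{(\tau,j)}$ through $\tau$. A polynomial in $z$ on which $\Delta$ acts through the restriction of the character $\bk$ has a unique \emph{homogenization} of degree $\bk$ in $R[v,a^{\pm1}]$.

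\begin{lemma}\label{lem:homog}
\begin{enumerate}
\item The degree $0$ homogenization of a $\Delta$-invariant polynomial lies in $R[v,a]$.
\item Let $i=(\tau,j)$. Suppose that a polynomial of character $\tau$ has no constant term, and no linear term in $z_{(\tau,j')}$ for $j'\ge j$. Then its homogenization of degree $n_i\be_{i-1}$ lies in $R[v,a]$.
\item Let $J=\{i,i+1,\ldots,i'\}\neq\Sigma_\gp$ and $t-1\notin J$. A monomial in $R[v,a]$ of degree $n_t\be_{t-1}$ which is not divisible by $a_{i'+1}$ involves no $v_s$ or $a_s$ with $s\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A weighted sum of the equations (\ref{eqn:degree}) gives $(q-1)\alpha_i=\sigma_{i,d-1}(\bmu-\bk)$, which proves (1). For $\bk=n_i\be_{i-1}$ it reads
$$(q-1)(\alpha_i+1)=\sigma_{i,d-1}(\bmu)-1.$$
The monomials excluded in (2) are exactly those with $\sigma_{i,d-1}(\bmu)\le1$. For the others $\alpha_i\ge0$, and then (\ref{eqn:degree}) gives $\alpha_{i+1},\ldots,\alpha_{i+d-1}\ge0$ in turn. Part (3) follows from (\ref{eqn:degree}) by descending induction on $s\in J$.
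\end{proof}

\subsection{The embedding}\label{ss:embedding}
Let $\widehat\CG$ be the formal completion of $\CG$, over $R$, along the finite set $G(\F)$. It is a disjoint union of formal polydiscs of dimension $N$. Choose a basis of $\omega$ adapted to the filtration, and lift it to coordinates $z=(z_i)$ on the identity component, vanishing at the identity, with $z_{(\tau,j)}$ of character $\tau$.

The group $\Delta$ acts freely on $G(\F)\setminus0$ and on the infinite set $\A^N(\F)\setminus0$. We may therefore choose coordinates on one component in each remaining orbit, translate them by suitable constants, and extend equivariantly, so that $z$ identifies $\widehat\CG$ with the completion of $\A^N_R$ along finitely many points. In particular $G$ becomes a closed subscheme of $\A^N_R$.

Over $X_R$, the restrictions to $C$ of the functions $z_{(\tau,j)}$ are sections of $\CR_\tau$. They define a linear map $v:\omega_\tau\to\CR_\tau$ lifting $\omega_\tau\to\omega_{C,\tau}$. By (\ref{eqn:filt}), the restriction $v_i$ of $z_i$ lies in $\CQ_i^{\oplus r_i}$, and $(v_i,a_i)$ is nowhere zero. The $v_i$ cannot all vanish at a point, since $C$ is embedded by $z$. We thus obtain a morphism $X_R\to V$ under which the two meanings of $\CQ_i$ and $a_i$ agree. On generic fibres it is the inclusion $(G_K\setminus0)/\Delta\subset V^\circ_K$.

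\begin{lemma}\label{lem:immersion}
The morphism $X_R\to V$ is a closed immersion.
\end{lemma}

\begin{proof}
Since $X_R$ is proper over $R$, it suffices to recover a point with values in an Artinian local ring from its image. The $a_i$ determine the $s_\tau$, hence the scheme $C$, and the $v_i$ determine its embedding in $\A^N$. So $C\subset G$ is determined, together with its bundles $\CR_\tau$.

It remains to recover $\CF'^\bullet$. Since $C$ is the preimage of the zero section under the flat map $\psi$, its conormal module in $\A^N$ restricts to $\omega'$ at the origin. The linear map $\Spec\Sym(\bigoplus\CR_\tau)\to\A^N$ given by $v$ extends the embedding of $C$. On conormal modules at the origin it therefore induces maps $\beta:\omega_\tau'\to\CR_{\phi^{-1}\tau}^p=\CQ_{(\tau,0)}$ with $s_\tau\beta=v\psi^*$. These depend only on $C$ and commute with base change. By (\ref{eqn:filt}), the sequence
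$$0\lra\CF'^{(j)}_\tau\xrightarrow{(\psi^*,\beta)}\CF_\tau^{(j)}\oplus\CQ_{(\tau,0)}\xrightarrow{(v,\,-a_{(\tau,j)}\cdots a_{(\tau,1)})}\CQ_{(\tau,j)}\lra0$$
is exact over $X_R$. Its terms are vector bundles, so it stays exact after any base change. Taking $j=e$ shows that $(\psi^*,\beta)$ stays injective on $\omega'_\tau$, and the other values of $j$ then determine the filtration.
\end{proof}

\subsection{The equations}\label{ss:equations}
Let $I\subset R[z]$ be the ideal of $G$. The ring $R[z]/I^2$ is finite over $R$, so we can choose tuples of polynomials $P_i\in I^{\oplus r_i}$, of the same character as $z_i$, with
$$P_i\equiv z_i\circ u \pmod{I^2}\quad\mbox{on $\widehat\CG$}.$$
The linear part of $P$ is the action of $u$ on $\omega$. So Lemma~\ref{lem:homog}(2) applies to $\varpi_iz_i-P_i$, whose homogenization is a section
$$E_i\in H^0(V,\CQ_{i-1}^{n_i})^{\oplus r_i}.$$
Define vector bundles of rank $r_i$ on $V$ by
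$$\CH_i=\ker\big((v_i,a_i):\CO^{\oplus r_i}\oplus\CQ_{i-1}^{n_i}\lra\CQ_i\big),\qquad \CE_i=\CH_i\otimes\CQ_{i-1}^{-n_i}.$$
Restricting $(E_i,\varpi_i):\CO^{\oplus r_i}\oplus\CQ_{i-1}^{n_i}\to\CQ_{i-1}^{n_i}$ to $\CH_i$ gives $\varsigma_i:\CE_i\to\CO_V$. Put $\CE=\bigoplus\CE_i$ and $\varsigma=(\varsigma_i)$, and let $Z\subset V$ be the zero scheme of $\varsigma$. Thus $Z$ is the locus where
\begin{equation}\label{eqn:Z}
(E_i,\varpi_i)=b_i\,(v_i,a_i)\quad\mbox{for all $i$},
\end{equation}
for some (necessarily unique) maps $b_i:\CQ_i\to\CQ_{i-1}^{n_i}$.

\begin{theorem}\label{thm:equations}
The scheme $X_R$ is an open and closed subscheme of $Z$. Consequently $\CO_{X_R}$ is a direct summand, in the derived category, of the Koszul complex $\wedge^\bullet\CE$ of $\varsigma$.
\end{theorem}

\begin{proof}
On $V^\circ$, projection identifies $\CH_i$ with $\CO^{\oplus r_i}$ and $\varsigma_i$ with $-P_i$. So $\varsigma$ vanishes on the generic fibre of $X_R$, hence on $X_R$ by flatness. The $b_i$ in (\ref{eqn:Z}) restrict to those of \S\ref{ss:raynaud}.

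Let $\CI$ be the ideal of $X_R$ in $V$. By Proposition~\ref{prop:local}(1) the sheaf $\CI/\CI^2$ is locally free of rank $N$. Consider the maps of rank $N$ bundles
\begin{equation}\label{eqn:conormal}
\CE|_{X_R}\lra\CI/\CI^2\lra\Omega^1_{V/R}|_{X_R}.
\end{equation}
By Proposition~\ref{prop:local}(2), the determinant of the second has divisor $\sum r_i\dv(b_i)$.

We now compute the determinant of the composite. Using a basis of invariant differentials on $\widehat\CG$, we see that the Jacobian of $u$ is $\det(u|\omega)$ times a unit. Therefore
$$\det(\partial P/\partial z)|_G=w\prod\varpi_i^{r_i}$$
for a unit $w$ on $G$, necessarily $\Delta$-invariant. Applying Lemma~\ref{lem:homog}(1) to invariant lifts of $w$ and $w^{-1}$ shows that $w$ extends from the generic fibre to a unit on $X_R$. By (\ref{eqn:KV}), the determinant of the composite is a section of
$$\CK_{V/R}\otimes\det\CE^{-1}=\bigotimes_i(\CQ_{i-1}^{n_i}\CQ_i^{-1})^{r_i}=\CO\big(-\textstyle\sum r_i\dv(a_i)\big).$$
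Over $V^\circ$ the Euler sequence identifies this trivialization, up to sign, with the one given by $dz$ and the standard bases of the $\CH_i$. So the section is the function $\pm w\prod\varpi_i^{r_i}$, and its divisor as a section is again $\sum r_i\dv(b_i)$.

The first map in (\ref{eqn:conormal}) is therefore an isomorphism. By Nakayama's lemma $\varsigma$ generates $\CI$ near $X_R$, where it is consequently a regular sequence. Finally the cohomology of the Koszul complex is supported on $Z$, so the complex decomposes according to $Z=X_R\sqcup(Z\setminus X_R)$.
\end{proof}

\section{Cohomological vanishing}

\subsection{A cyclic form of Bott's formula}\label{ss:bott}
Let $U=\A^{r+1}_R\setminus0$, with coordinates $(v,a)$, and let $O\subset U$ be defined by $v=0$. Let $\Omega^l$ be the pull-back to $U$ of $\Omega^l_{\PP^r}$, where $0\le l\le r$, viewed as the sheaf of $l$-forms killed by contraction with the Euler field. Its cohomology is graded by the total degree $t$ and the degree $\alpha$ in $a$, where $dv$ and $da$ have the degrees of $v$ and $a$. To a homogeneous class we attach the integers
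$$\rho=l-t-r+1,\qquad\delta=l-\alpha-r+1,\qquad l^*=r-l.$$

\begin{lemma}\label{lem:bott}
The modules $H^s(U,\Omega^l)$ and $H^s_O(U,\Omega^l)$ are free over $R$. The latter vanishes for $s\neq r$, and $H^r_O(U,\Omega^l)\to H^r(U,\Omega^l)$ is surjective. Non-zero homogeneous classes satisfy the following conditions.
\begin{enumerate}
\item In $H^s(U,\Omega^l)$ with $s<r$: $s\le l$ and $\delta\le0$.
\item In $H^r(U,\Omega^l)$: either $\rho\ge2$, or else $l=r$ and $\delta=\rho$.
\item In $H^r_O(U,\Omega^l)$: $\delta+l^*\le\rho$.
\item In the kernel of $H^r_O(U,\Omega^l)\to H^r(U,\Omega^l)$: $\delta\le\min(0,1-l^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=0$, then $O=U$ and $t=\alpha$, and everything is clear. Suppose $r\ge1$. A homogeneous form defined where $a$ has not been inverted has $\alpha\ge0$. If $l=r$ then even $\alpha\geq1$, since $\Omega^r$ is generated by a form of degree one in $a$. Such a form therefore has $\delta\le\min(0,1-l^*)$. This proves (1) for $s=0$. It also proves (4), since the kernel is a quotient of $H^{r-1}(U\setminus O,\Omega^l)$, which is computed by the cover of $U\setminus O$ by the $r$ affine sets where a coordinate of $v$ is invertible. The same cover gives the surjectivity.

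The degree $t$ part of $H^s(U,\Omega^l)$ is $H^s(\PP^r,\Omega^l(t))$, given over any ring by Bott's formula. For $s>0$ it vanishes unless $s=l$ and $t=0$, in which case $\alpha=0$, or $s=r$ and $t<l-r$. This gives (2) and the rest of (1).

Near $O$ the sheaf $\Omega^1$ is free on the components of $dv-(v/a)da$, and the local cohomology of $\CO$ is spanned by monomials in which each coordinate of $v$ has negative exponent. So $t-\alpha\le l-r$, which is (3).
\end{proof}

\begin{proposition}\label{prop:bott}
If $\bk$ is admissible, then $H^s(V,\wedge^l\CE\otimes\CQ^\bk)=0$ for $s>l$.
\end{proposition}

\begin{proof}
We may replace $\wedge^l\CE$ by a summand $\bigotimes\wedge^{l_i}\CE_i$, where $\sum l_i=l$. Use the notation above for each pair $(v_i,a_i)$, so that $\widetilde V=\prod U_i\setminus\prod O_i$. The equivariant sheaf $\Omega^1_i$ descends to $\CH_i\otimes\CQ_i^{-1}$. Hence our group is the part of $H^s(\widetilde V,\boxtimes\,\Omega_i^{l_i})$ of $T$-degree $\bk+\sum l_i(\be_i-n_i\be_{i-1})$. A tensor product of classes of bidegrees $(t_i,\alpha_i)$ has this degree when
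$$t_i-n_{i+1}\alpha_{i+1}=k_i+l_i-n_{i+1}l_{i+1}\quad\mbox{for all $i$}.$$
With $\bm=\bk-\bc$, this condition becomes
\begin{equation}\label{eqn:recursion}
\rho_i=n_{i+1}\delta_{i+1}-m_i.
\end{equation}
By the local cohomology sequence and the K\"unneth formula, it suffices to exclude two kinds of such tensors with $s>l$.

\emph{First kind: a tensor in $\bigotimes H^{s_i}(U_i,\Omega_i^{l_i})$ with $\sum s_i=s<N$.} Some index has $s_i>l_i$. By parts (1) and (2) of Lemma~\ref{lem:bott}, it satisfies $s_i=r_i$ and $\rho_i\ge2$. Some other index has $s_j<r_j$, hence $\delta_j\le0$. Among the pairs with $s_i=r_i$, $\rho_i\ge2$ and $s_j<r_j$, choose one with $j=i+\ell+1$ and $\ell\ge0$ minimal. Then $\ell\le d-2$. Each index $t$ strictly between $i$ and $j$ has $s_t=r_t$ and $\rho_t\le1$, so $\delta_t=\rho_t$. Iterating (\ref{eqn:recursion}) gives
$$2\le\rho_i=(n_{i+1}\cdots n_j)\delta_j-\sigma_{i,\ell}(\bm)\le-\sigma_{i,\ell}(\bm),$$
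contrary to (\ref{eqn:adm}).

\emph{Second kind: $s=N-1$, and a tensor in $\bigotimes H^{r_i}_{O_i}(U_i,\Omega_i^{l_i})$ with some factor, say the $j$-th, in the kernel of the map to $H^{r_j}(U_j,\Omega_j^{l_j})$.} The inequality $s>l$ says that $\sum l_i^*\ge2$. By Lemma~\ref{lem:bott}(3) and (\ref{eqn:recursion}), we have $m_i+l_i^*\le n_{i+1}\delta_{i+1}-\delta_i$ for all $i$. The weighted sum starting at $j$ telescopes to
$$\sigma_{j,d-1}(\bm)+\sigma_{j,d-1}(\mathbf l^*)\le(q-1)\delta_j.$$
Now apply Lemma~\ref{lem:bott}(4). If $l_j^*\ge2$, then $\delta_j\le-1$ and $\sigma_{j,d-1}(\bm)\le-q-1$. If $l_j^*\le1$, then $\sigma_{j,d-1}(\mathbf l^*)\ge1+n_{j+1}$ and $\delta_j\le0$. In both cases $\sigma_{j,d-1}(\bm)<-n_{j+1}$, again contrary to (\ref{eqn:adm}).
\end{proof}

\subsection{Vanishing results}
We return to general $\gP$. Omit the primes with $N=0$. Then $X_R$ is open and closed in the zero locus of the direct sum of the sections $\varsigma$ on the product of the schemes $V$. It has the expected codimension by Proposition~\ref{prop:local}, so the equations together form a regular sequence along it. The $Y_0(\gp)$ are therefore Tor-independent over $Y$. Writing $\pi_\gp$ for their projections, the K\"unneth formula gives
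\begin{equation}\label{eqn:kunneth}
R\pi_*\CQ^\bk\cong{\bigotimes_{\gp|\gP}}^{\mathbf L}R\pi_{\gp*}\CQ^{\bk_\gp}.
\end{equation}

\begin{theorem}\label{thm:vanishing}
If $\bk$ is admissible at every $\gp|\gP$, then $R^s\pi_*\CQ^\bk=0$ for all $s>0$. No condition is needed at primes with $g=d=1$.
\end{theorem}

\begin{proof}
By (\ref{eqn:kunneth}) we may assume $\gP=\gp$. The sheaves are supported on the special fibre, so it suffices to show $H^s(X_R,\CQ^\bk)=0$ for each $y\in Y(\F)$. By Theorem~\ref{thm:equations}, this is a summand of the degree $s$ hypercohomology of $\wedge^\bullet\CE\otimes\CQ^\bk$, with $\wedge^l\CE$ placed in degree $-l$. That group vanishes by Proposition~\ref{prop:bott}. If $g=d=1$, then $V$ is affine.
\end{proof}

\begin{corollary}\label{cor:K}
The sheaves $R^s\varphi_*\CK_{Y_1(\gP)}$ and $R^s\pi_*\CK_{Y_0(\gP)}$ vanish for $s>0$.
\end{corollary}

\begin{proof}
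By (\ref{eqn:KS}), each exponent $\bka-\bmu$ in (\ref{eqn:U1}) is at least $\bc$.
\end{proof}

\subsection{The converse}\label{ss:converse}
We now assume we are in case (C). We use the following facts for $g=1$.
\begin{itemize}
\item The special fibre of $Y_0(\gp)$ is the union, over $J\subset\Sigma_\gp$, of the loci $S_J$ where $b_t=0$ for $t\in J$ and $a_t=0$ for $t\notin J$. Let $J'=\{t\in J\mid t-1\notin J\}$. Then $S_J$ maps onto the common zero locus of the partial Hasse invariants indexed by $J'$, with fibres of dimension $|J'|$ \cite[\S4.1 and Cor.~4.7.2]{D1}.
\item For any set of embeddings, there is a point at which exactly the corresponding partial Hasse invariants vanish, and the ordinary locus is dense (\cite[Prop.~5.8]{DK}; this is classical if $F=\Q$).
\end{itemize}

\begin{proposition}\label{prop:curve}
Suppose that $\gP=\gp$, that $(g,d)\neq(1,1)$, and that $\bk$ is not admissible. Then there are a fibre $X_y$ of dimension one and a closed subscheme $\Gamma\subset X_y$ with $H^1(\Gamma,\CQ^\bk)\neq0$.
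\end{proposition}

\begin{proof}
\emph{Step 1: $g=1$, and $\sigma_{i,\ell}(\bm)\le-2$ for some $\ell\le d-2$.} Here $\bm=\bk$. Take $\ell$ minimal, and put $i'=i+\ell$ and $J=\{i,\ldots,i'\}$. Splitting the sum into an initial and a final segment, minimality shows that every proper final segment has $\sigma$ equal to $-1$. Equivalently,
\begin{equation}\label{eqn:minimal}
\bm|_J=\sigma_{i,\ell}(\bm)\be_i+\sum_{t=i+1}^{i'}(n_t\be_{t-1}-\be_t).
\end{equation}
Choose $y$ at which only the $i$-th partial Hasse invariant vanishes. Then $X_y$ has dimension one and contains a point $x$ with $b_i=a_{i'+1}=0$.

Fix the coordinates $(v_t,a_t)$ for $t\notin J$ at their values at a lift of $x$ to $\widetilde V$, and let the others vary. Since $a_{i'+1}=0$, the stabilizer in $T$ of the fixed coordinates is $\mathbb G_m^J$. The quotient by it is a closed subscheme $\TT\subset V_\F$, which is a tower of $\ell+1$ $\PP^1$-bundles. On $\TT$, the bundle $\CQ_t$ is trivial for $t\notin J$, and $\CQ_i$ is pulled back from $\CO(1)$ on the first $\PP^1$.

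Over $\F$ the equation $\varsigma_t$ is the section $a_tE_t$ of $\CQ_t$. It vanishes on $\TT$ for $t=i'+1$. If $t-1\notin J$, then $E_t$ is constant on $\TT$ by Lemma~\ref{lem:homog}(3). Evaluating at $x$, where $E_i=b_iv_i=0$, shows that $\varsigma_t$ vanishes on $\TT$ for these $t$ too. Hence $\Gamma=X_y\cap\TT$ is a non-empty open and closed subscheme of the zero locus in $\TT$ of $\varsigma_{i+1},\ldots,\varsigma_{i'}$. It has dimension at most one, so it is a local complete intersection curve, and adjunction gives
$$\CK_\Gamma=\CQ_i^{-2}\otimes\bigotimes_{t=i+1}^{i'}\CQ_{t-1}^{n_t}\CQ_t^{-1}.$$
By (\ref{eqn:minimal}), $\CK_\Gamma\otimes\CQ^{-\bm}$ is a non-negative power of $\CQ_i$. It has a non-zero section, so $H^1(\Gamma,\CQ^\bm)\neq0$ by duality.

\emph{Step 2: the remaining cases with $g=1$.} Now $d\ge2$, the inequalities with $\ell\le d-2$ hold, and for some $i$ we have
$$\sigma_{i,d-1}(\bm)=m_i+n_{i+1}\sigma_{i+1,d-2}(\bm)<-n_{i+1}.$$
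This forces $m_i=\sigma_{i+1,d-2}(\bm)=-1$. If $d\ge3$, then $\sigma_{i,d-2}(\bm)\ge-1$ gives $\sigma_{i+1,d-3}(\bm)\ge0$. Hence $m_{i-1}<0$ and $\sigma_{i-1,1}(\bm)\le-2$, a contradiction. So $d=2$ and $\bm=(-1,-1)$.

Choose $y$ where both partial Hasse invariants vanish. The fibre still has dimension one. The construction of Step 1, applied to the two one-element sets $J$, shows that it contains both of the lines $a_i=0$ in the surface $V_\F$. They cross at one point, and $\CQ^\bm$ has degree $-1$ on each, so we can take $\Gamma$ to be their union.

\emph{Step 3: $g\ge2$ and $d\ge2$.} Apply the genus one case to the exponent $\bm$. This gives an abelian variety $A_1$, non-ordinary at $\gp$, and a curve $\Gamma_1$ carrying a pair $(C_1,\CF_1'^\bullet)$. Let $A_2$ be the $(g-1)$-th power of an ordinary point on the same component, and let $y$ correspond to $A_1\times A_2$.

The modules $\omega_{2,\tau}$ are free over $\F[u]/(u^e)$, as are those of any isogenous variety. Over $\F$, step $j$ of any filtration lies between the image of $u^{e-j}$ and the kernel of $u^j$, so a free summand splits off from the filtration. Moreover a submodule $C$ of rank $q$ over $\F$ is \'etale, multiplicative or local-local. In the first two cases it is one of finitely many subgroups of $A_2$, and $\CF'^\bullet$ is unique. In the third it lies in $A_1$, and $(C,\CF'^\bullet)$ comes from the genus one fibre. So $X_y$ has dimension one.

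The $\CO_\gp$-linear maps from $C_1$ to the multiplicative part of $A_2[\gp^\infty]$ are classified by the finite flat $\Gamma_1$-scheme $\Gamma=(C_1^\vee)^{g-1}$. Let $C$ be the graph of the universal one. The sequence
$$0\lra\omega_1'\lra\omega'\lra\omega_2\otimes\CO_\Gamma\lra0$$
splits locally, compatibly with $u$. Hence $\CF_\tau'^{(j)}=\CF_{1,\tau}'^{(j)}+u^{e-j}\omega'_\tau$ is a filtration of the required type, compatible with $\psi$. The resulting map $\Gamma\to X_y$ is a proper monomorphism, so a closed immersion. The bundles $\CR_\tau$ and $\det\CL_i'\otimes\det\CL_i^{-1}$ on $\Gamma$ are pulled back from their counterparts on $\Gamma_1$, hence so are the $\CQ_i$. By (\ref{eqn:OC}), the direct image of $\CO_\Gamma$ on $\Gamma_1$ has the summand $\bigotimes_\tau\CR_\tau^{-(g-1)(p-1)}=\CQ^{-\bc}$. Thus $H^1(\Gamma,\CQ^\bk)$ contains $H^1(\Gamma_1,\CQ^{\bm})\neq0$.

\emph{Step 4: $g\ge2$ and $d=1$.} Non-admissibility means $k\le(g-2)p-g$. Let $y$ be a product of $g$ genus one points, two supersingular at $\gp$ and the rest ordinary. All but finitely many subgroups of order $p$ lie in $\alpha_p^2$, so $X_y$ has dimension one. A line in the Lie algebra killed by the $p$-operation defines a subgroup of order $p$. So $X_y$ contains the curve $\Gamma\subset\PP^{g-1}$ defined by $x_3^p=\cdots=x_g^p=0$, and $\CQ|_\Gamma=\omega_C=\CO(1)$. Since $\CK_\Gamma=\CO((g-2)p-g)$, duality gives $H^1(\Gamma,\CO(k))\ne0$.
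\end{proof}

\begin{theorem}\label{thm:converse}
In case {\rm (C)}, if $\bk$ fails to be admissible at some $\gp|\gP$ with $(g,d)\neq(1,1)$, then $R^s\pi_*\CQ^\bk\neq0$ for some $s>0$.
\end{theorem}

\begin{proof}
Near the point $y$ of Proposition~\ref{prop:curve} the functor $R^1\pi_{\gp*}$ is right exact, so $(R^1\pi_{\gp*}\CQ^{\bk_\gp})_y\neq0$. Every factor in (\ref{eqn:kunneth}) has non-zero cohomology in degree $0$ at $y$. By Nakayama's lemma, the top non-vanishing degree at $y$ of the tensor product is the sum of those of the factors.
\end{proof}

\subsection{Structure sheaves and flatness}

\begin{corollary}\label{cor:O}
In case {\rm (C)}, the higher direct images on $Y$ of $\CO_{Y_0(\gP)}$, or of $\CO_{Y_1(\gP)}$, all vanish if and only if every $\gp|\gP$ is as listed in Corollary~\ref{icor}(2).
\end{corollary}

\begin{proof}
Admissibility is preserved by increasing $\bk$. So by (\ref{eqn:U1}) we need only decide when $\bm=-\bc$ satisfies (\ref{eqn:adm}). It does if $g=1$, so let $g\geq2$. If $d=1$, the condition is $(g-1)(p-1)\le p$. If $d\ge2$, the inequalities with $\ell=0$ force $g=p=2$, and then $m_i$ is $-1$ for $i=(\tau,e)$ and $0$ otherwise. For $f=1$ all the sums in (\ref{eqn:adm}) are $0$ or $-1$. For $f\ge2$ we have $\sigma_{(\tau,e),e}(\bm)=-3$.
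\end{proof}

\begin{corollary}\label{cor:flat}
In the cases listed in Corollary~\ref{icor}(2), the sheaves $\pi_*\CO_X$ and $\pi_*\CK_{X/Y}$ are locally free and dual to each other, and similarly for $\varphi$. In particular the normalization of $Y$ in $X_K$ is flat over $Y$. Conversely, in case {\rm (C)} with $\gP=\gp$ and $F_\gp=\Q_p$, it is flat only in the listed cases.
\end{corollary}

\begin{proof}
We argue as in \cite[Cor.~5.3.4]{D1}. Let $\mathcal M=\pi_*\CK_{X/Y}$. By Corollary~\ref{cor:K} and duality, $R\pi_*\CO_X\cong R\Shom(\mathcal M,\CO_Y)$. Since $Y$ is regular, this complex is a sheaf if and only if $\mathcal M$ is locally free. The same applies to $\varphi$. Since $X$ is normal, the normalization is $\Spec\pi_*\CO_X$.

For the converse, note that if $d=1$ then $C$ is \'etale or multiplicative at the generic points of the special fibre of $X$. So $\pi$ is quasi-finite there and contracts no divisor, and hence $\mathcal M$ is reflexive. If $\pi_*\CO_X=\mathcal M^\vee$ is locally free, then so is $\mathcal M$, and Corollary~\ref{cor:O} applies.
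\end{proof}

\begin{remark}\label{rmk:hilbert}
Suppose $g=1$, $\gP=\gp$ and $d\ge2$, and let $\pi_2:X\to Y$ be the second degeneracy map, given by $A'$. Then $\pi_2^*\CL_i\cong\CL_i\otimes\CQ_{i-1}^{n_i}\CQ_i^{-1}$, and the sums in (\ref{eqn:adm}) telescope. We find that $R^s\pi_*\pi_2^*(\bigotimes\CL_i^{w_i})=0$ for all $s>0$ if and only if, for all $i$,
$$(n_{i+1}\cdots n_{i+t})w_{i+t}\ge w_i-1\quad(1\le t\le d-1)\qquad\mbox{and}\qquad(q-1)w_i\ge-n_{i+1}.$$

Furthermore $\pi_2=\pi\circ w_\gp$ for the Atkin--Lehner automorphism $w_\gp$. It replaces $C$ by $G/C\cong C^\vee$, and so inverts the $\CR_\tau$. By (\ref{eqn:U1}), the dualizing sheaf of $Y_1(\gp)$ has no higher direct images under $\pi_2\circ\varphi_0$ either, since $\bka+\bmu$ is admissible. For $p\ge5$ the structure sheaf does have some, since $\CR_\tau^{2}$ occurs in (\ref{eqn:U1}) and the exponent of $\CR_\tau^{-2}$ is not admissible.
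\end{remark}

\section{Planes and full flags}

We now work in case (A), with $F$ quadratic and $\gp=p\CO_F$ prime. Thus $\Sigma_\gp=\{0,1\}$, $n_0=n_1=p$, and there are no filtrations to choose. Fix $r\ge4$ and take $(r_0,r_1)=(r,1)$.

\subsection{A non-vanishing result}\label{ss:example}
Let $Y^0$ be the smooth model with $h=r+1$. Let $E$ be a supersingular elliptic curve over $\F$. Let $B_1$ and $B_0$ be reductions of abelian surfaces with complex multiplication by $\CO_L$, with CM types chosen so that their $\gq$-parts have types $(1,0)$ and $(0,0)$. Since $p$ is unramified in $L$, these surfaces and $E\otimes\CO_L$ have suitable polarizations of degree prime to $p$. So $(E\otimes\CO_L)\times B_1^{r-1}$ defines a point $y^0\in Y^0(\F)$, at which $\CG$ is connected. Let $R^0$ be the completed local ring at $y^0$, and write $\CG^0$, $G^0$ and $X^0$ for the base changes to $R^0$ of $\CG$, $G$ and $Y^0_0(\gp)$.

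The closed fibre of $X^0$ meets $V^\circ_\F$ in a finite set and $V_\F$ is irreducible of dimension $r+1$, so this fibre has dimension at most $r$. The kernel of Frobenius in $(E\otimes\CO_L)[\gq]$ gives a point of it with all $a_i=b_i=0$. Let $\TT\subset V_\F$ be the divisor $a_1=0$. Since $r_1=1$, we have $\TT\cong\PP^r$, with $\CQ_0=\CO(1)$ and $\CQ_1$ trivial. The equation $\varsigma_1=a_1E_1$ vanishes on $\TT$. By Lemma~\ref{lem:homog}(3), $E_0$ is constant on $\TT$, hence zero. So $\TT\subset Z$. As $\TT$ is connected and meets $X^0$, it lies in $X^0$, and $b_0$ vanishes on it.

\begin{lemma}\label{lem:tate}
Let $H=(G^0/C)^\vee$, a finite flat group scheme over $X^0$. The largest $s$ with $H^s(X^0,\CQ^{\bka}\otimes\CO_H)\neq0$ is $r-3$.
\end{lemma}

\begin{proof}
The group $H$ is the kernel of the flat map $(G^0)^\vee\times X^0\to C^\vee$. Locally $C^\vee$ has equations $y_{i-1}^p=b_iy_i$, where we absorb a unit into $b_i$. Tate's resolution \cite[Thm.~4]{Ta} of its zero section is generated over $\CO_{C^\vee}$ by exterior variables $\eta_i$ of degree $1$ and divided power variables $\gamma_i$ of degree $2$, with
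$$\partial\eta_i=y_i,\qquad\partial\gamma_i=y_{i-1}^{p-1}\eta_{i-1}-b_i\eta_i.$$
It globalizes, with $\eta_i$ and $\gamma_i$ local generators of $\CQ_i^{-1}$ and $\CQ_{i-1}^{-p}$. Pulling back gives a resolution $\CT_\bullet$ of $\CO_H$ whose terms are sums of line bundles on $X^0$, tensored with the free $R^0$-module $\CO((G^0)^\vee)$.

The line bundles in $\CT_0$, $\CT_1$ and $\CT_2$ are the $\CQ^{-\bmu}$ with
$$\bmu\in\{(0,0),(1,0),(0,1),(1,1),(p,0),(0,p)\}.$$
For each of these, $\bm=(p-1,p-1)-\bmu$ satisfies (\ref{eqn:adm}), so $\CQ^{\bka-\bmu}$ has no higher cohomology by Theorem~\ref{thm:vanishing}. Putting $\CN=\coker(\CT_4\to\CT_3)$, we obtain
$$H^s(X^0,\CQ^{\bka}\otimes\CO_H)\cong H^{s+3}(X^0,\CQ^{\bka}\otimes\CN)\qquad(s\ge1).$$
This vanishes for $s>r-3$.

Define a surjection $\CT_3\to\CQ_0^{-1-p}|_\TT$ by taking the coefficient of $\eta_0\gamma_1$, evaluating at the origin of $(G^0)^\vee$ and restricting to $\TT$. The only basis elements of $\CT_4$ whose differentials involve $\eta_0\gamma_1$ are $\gamma_0\gamma_1$, $\gamma_1^{(2)}$ and $\eta_0\eta_1\gamma_1$. The coefficients are $-b_0$, $y_0^{p-1}$ and $-y_1$, all of which map to zero. So the surjection factors through $\CN$. Since $\kappa_0=p-r$, we get a surjection
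$$\CQ^{\bka}\otimes\CN\lra\CO_{\PP^r}(-r-1).$$
The functor $H^r(X^0,-)$ is right exact, so $H^r(X^0,\CQ^{\bka}\otimes\CN)\neq0$.
\end{proof}

\subsection{Parahoric levels}
Now let $Y$ be the smooth model with $h=r+2$. Let $Y^{(2)}\to Y$ classify submodule schemes $D\subset G$ of rank $q^2$ such that $\CG/D$ has type $\br$. Let $Y^{\mathrm{Iw}}\to Y$ classify full flags of submodule schemes of $G$ with the same condition on each quotient. These are the parahoric models of \cite{RZ}. They are flat over $\CO$ with reduced special fibre \cite{G1}, and they are Cohen--Macaulay (see \cite{HSY} and the references there). The following lemma will allow us to pass from one to the other.

\begin{lemma}\label{lem:summand}
Let $\nu:W'\to W$ be a proper morphism of flat $\CO$-schemes of finite type, with smooth generic fibres, on which it is finite \'etale of degree prime to $p$. Suppose that $W'$ is Cohen--Macaulay with reduced special fibre. Then $\CK_W$ is a direct summand of $R\nu_*\CK_{W'}$, and $\CO_W$ of $R\nu_*\CO_{W'}$, on an open set containing every point whose completed local ring is as in Proposition~\ref{prop:local}(1).
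\end{lemma}

\begin{proof}
We claim that near such a point, pull-back of top forms on the generic fibre extends to a map $\CK_W\to\nu_*\CK_{W'}$. By Artin approximation, after taking the product with an affine space and localizing in the \'etale topology, $W$ is \'etale over $\CO[a_i,b_i,t_j]/(a_ib_i-\varpi_i)$. Then $\CK_W$ is generated by the wedge product of the $da_i/a_i$ and the $dt_j$. At a generic point of its special fibre $W'$ is smooth over $\CO$, and each $a_i$ is a constant times a unit. So the pulled-back form is regular in codimension one, which proves the claim.

The composite of this map with the trace $R\nu_*\CK_{W'}\to\CK_W$ is multiplication by the degree, a unit. This gives the first assertion, and the second follows by duality.
\end{proof}

\begin{theorem}\label{thm:counter}
If $\pi'$ is the projection to $Y$ from $Y^{(2)}$ or from $Y^{\mathrm{Iw}}$, then $R^{r-3}\pi'_*\CK\neq0$.
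\end{theorem}

\begin{proof}
Let $y\in Y(\F)$ be the product of $y^0$ and $B_0$, and let $R=\widehat\CO_{Y,y}$. By Serre--Tate theory, a deformation of $y$ is a deformation of $y^0$ together with an extension
$$0\lra\CG^0\lra\CG\lra F_\gp/\CO_\gp\lra0,$$
and such extensions are classified by the formal group $\CG^0$. So $R=R^0[[t_1,\ldots,t_{r+1}]]$, with the extension split where $t=0$.

Let $W\subset Y^{(2)}_R$ be the open and closed subscheme where $D$ surjects onto $G/G^0=\F_q$. Sending $D$ to $C=D\cap G^0$ defines $\nu:W\to X^0_R$. Its fibres are the schemes of $\F_q$-linear splittings of $G/C\to\F_q$. Thus $\nu$ is a torsor under $G^0/C$, trivial where $t=0$. In particular it is finite flat, and by (\ref{eqn:KS}) the sheaf
$$\nu_*\CK_{W/R}=\CQ^{\bka}\otimes(\nu_*\CO_W)^\vee$$
is a vector bundle on $X^0_R$ whose reduction modulo $t$ is $\CQ^{\bka}\otimes\CO_H$. Hence
$$R\Gamma(W,\CK_{W/R})\otimes_R^{\mathbf L}R^0\cong R\Gamma(X^0,\CQ^{\bka}\otimes\CO_H).$$
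By Lemma~\ref{lem:tate} and Nakayama's lemma, $H^{r-3}(W,\CK_{W/R})\neq0$. This proves the theorem for $Y^{(2)}$.

A deformation of a closed point of $W$ is equivalent to a deformation of $(\CG^0,C)$ together with an extension $\CG/D$ of $F_\gp/\CO_\gp$ by $\CG^0/C$. Indeed $\CG$ is recovered as the quotient of $\CG/D$ by $G^0/C$. So the completed local rings of $Y^{(2)}$ at these points are power series rings over those of $X^0$. The map $Y^{\mathrm{Iw}}\to Y^{(2)}$ has degree congruent to $1$ modulo $p$, so Lemma~\ref{lem:summand} applies on a neighbourhood of the closed fibre of $W$. It follows that $H^{r-3}(W,\CK_{W/R})$ is a direct summand of $H^{r-3}(Y^{\mathrm{Iw}}_R,\CK)$.
\end{proof}

\begin{remark}
In case (C) with $p$ unramified in $F$, the Iwahori-level model is again flat with reduced special fibre \cite{G2}, and it maps to $Y_0(\gp)$ with degree prime to $p$. By Lemma~\ref{lem:summand} and Corollary~\ref{cor:O}, its structure sheaf has a non-zero higher direct image on $Y$ whenever $\gp$ is outside the list in Corollary~\ref{icor}(2). In particular this happens for every $g\ge4$.
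\end{remark}

\begin{thebibliography}{DKS}

\bibitem[BH]{BH} S.~Bijakowski and V.~Hernandez, \emph{On the geometry of the Pappas--Rapoport models for PEL Shimura varieties}, arXiv:2010.16329.

\bibitem[D1]{D1} F.~Diamond, \emph{Kodaira--Spencer isomorphisms and degeneracy maps on Iwahori-level Hilbert modular varieties: the saving trace}, arXiv:2111.10160.

\bibitem[D2]{D2} F.~Diamond, \emph{Compactifications of Iwahori-level Hilbert modular varieties}, arXiv:2211.06922.

\bibitem[DK]{DK} F.~Diamond and P.~Kassaei, \emph{The cone of minimal weights for mod $p$ Hilbert modular forms}, arXiv:2004.13227.

\bibitem[DKS]{DKS} F.~Diamond, P.~Kassaei and S.~Sasaki, \emph{A mod $p$ Jacquet--Langlands relation and Serre filtration via the geometry of Hilbert modular varieties: splicing and dicing}, Ast\'erisque \textbf{439} (2023); arXiv:2001.00530.

\bibitem[ERX]{ERX} M.~Emerton, D.~Reduzzi and L.~Xiao, \emph{Unramifiedness of Galois representations arising from Hilbert modular surfaces}, Forum Math. Sigma \textbf{5} (2017), e29.

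\bibitem[FP]{FP} N.~Fakhruddin and V.~Pilloni, \emph{Hecke operators and the coherent cohomology of Shimura varieties}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[GT]{GT} A.~Genestier and J.~Tilouine, \emph{Syst\`emes de Taylor--Wiles pour $\mathrm{GSp}_4$}, Ast\'erisque \textbf{302} (2005).

\bibitem[G1]{G1} U.~G\"ortz, \emph{On the flatness of models of certain Shimura varieties of PEL-type}, Math. Ann. \textbf{321} (2001).

\bibitem[G2]{G2} U.~G\"ortz, \emph{On the flatness of local models for the symplectic group}, Adv. Math. \textbf{176} (2003).

\bibitem[HT]{HT} M.~Harris and R.~Taylor, \emph{Regular models of certain Shimura varieties}, Asian J. Math. \textbf{6} (2002).

\bibitem[HSY]{HSY} X.~He, F.~Schremmer and Q.~Yu, \emph{Cohen--Macaulayness of local models via shellability of the admissible set}, arXiv:2603.05875.

\bibitem[Pa]{Pa} G.~Pappas, \emph{Arithmetic models for Hilbert modular varieties}, Compositio Math. \textbf{98} (1995).

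\bibitem[PR1]{PR1} G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case. II. Splitting models}, Duke Math. J. \textbf{127} (2005).

\bibitem[PR2]{PR2} G.~Pappas and M.~Rapoport, \emph{Toric schemes and integral models for Shimura varieties with $\Gamma_1(p)$-type level}, arXiv:2602.23245.

\bibitem[RZ]{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton University Press, 1996.

\bibitem[Ra]{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\ldots,p)$}, Bull. Soc. Math. France \textbf{102} (1974).

\bibitem[Ta]{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957).

\bibitem[We]{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. \textbf{149}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
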